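\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal{A}}

\title{Reconstructing words using queries on factors:\\ the optimal constant for counting queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many queries on factors are needed to reconstruct a word of length $n$ over $k$ letters?
Since the work of S.~S.~Skiena and G.~Sundaram in 1995, the leading terms of the lower and upper bounds have been $kn/4$ and $(k-1)n$, whether a query returns the number of occurrences of a factor or only its existence.
For numbers of occurrences we close this gap: $(k+1)n/2+k$ queries suffice and, for every fixed $k$, $(k-1)n/2-o(n)$ queries are necessary.
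The lower bound also applies to existence queries, for which we give a strategy with $\frac34kn+O(\sqrt{k}\,n+k)$ queries.
\end{abstract}

\section{Introduction}

A word can be identified by testing which other words occur inside it, and one would like to know how many tests are required.
Motivated by DNA sequencing by hybridization, S.~S.~Skiena and G.~Sundaram~\cite{SS} studied this question as a game.
A word $w$ of length $n$ over an alphabet of cardinality $k$ is hidden.
The player proposes nonempty words $u$ one at a time, and each choice may depend on the earlier answers.
A \emph{$\#$-factor query} returns the number of occurrences of $u$ as a factor of $w$, that is, the number of decompositions $w=pus$.
An \emph{$\exists$-factor query} only tells whether this number is positive.
Let $Q_\#(k,n)$ and $Q_\exists(k,n)$ be the numbers of queries of each kind that the best deterministic strategy needs in the worst case when $n$ is known.
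Clearly $Q_\#(k,n)\le Q_\exists(k,n)$.

The obvious strategy extends a known factor by trying every letter.
With some care at the ends of the word, it gives $Q_\exists(k,n)\le (k-1)n+2\log_2n+O(k)$~\cite{SS}.
Using de Bruijn words, S.~S.~Skiena and G.~Sundaram also proved a lower bound with leading term $kn/4$, valid for both kinds of queries.
The order of magnitude is therefore $kn$, and the two bounds differ by a factor $4$ for large alphabets.

As far as we know, neither leading term has been improved since.
G.~Richomme and M.~Rosenfeld~\cite{RR} lowered the upper bound to $(k-1)(n+2)+\lceil\frac12\log_2n\rceil+3$, and they drew attention to the size of the remaining gap for both kinds of queries.
Their bound was also the best one known for $Q_\#(k,n)$, although their strategy makes no use of the numbers of occurrences.
Other work concerns average-case and randomized strategies for binary words~\cite{ITT}, periodic words~\cite{AAGM}, compressible words~\cite{FPV} and strategies with few rounds~\cite{MS}.

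Our main result (Theorems~\ref{T_count} and~\ref{T_lower}) is that, for every fixed $k\ge2$,
\[
\frac{k-1}{2}\,n-o(n)\ \le\ Q_\#(k,n)\ \le\ \frac{k+1}{2}\,n+k\,.
\]
So the optimal constant in front of $kn$ is $1/2$, and the cost of a letter is known to within one query for every alphabet.
The upper bound improves the previous leading term for all $k\ge4$.
For the DNA alphabet it replaces $3n$ by $5n/2$.
The lower bound holds for $\exists$-factor queries too, and it exceeds their information-theoretic bound $n\log_2k$ for all $k\ge7$.

In Section~\ref{Sec:count} we prove the upper bound.
Instead of extending one factor, we compute the numbers of occurrences of all factors by increasing length.
We use the tables of two-sided extensions that are familiar from the study of factor complexity~\cite{Cas}.
The cost is split over pairs of letters, as in the analysis of self-organizing lists by J.~L.~Bentley and C.~C.~McGeoch~\cite{BM}.

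In Section~\ref{Sec:lower} we prove the lower bound.
The idea of using de Bruijn graphs comes from~\cite{SS}, and the exchange of two segments between interleaved repetitions is the transposition of E.~Ukkonen~\cite{Ukk} (see also~\cite{Pev}).
We show that almost every pair of passages through a vertex costs the player a separate query.

In Section~\ref{Sec:exists} we show that trying every letter is not asymptotically optimal for $\exists$-factor queries either: $\frac34kn+O(\sqrt k\,n+k)$ of them suffice (Theorem~\ref{T_exists}).
We do not obtain the optimal constant for these queries.
The ratio between the two bounds for large alphabets falls from $4$ to $3/2$.

Throughout, $\A$ is the alphabet, $k=\#\A\ge2$, the hidden word $w$ has length $n\ge1$, and $\varepsilon$ is the empty word.
We write $t^+$ for $\max(t,0)$.

\section{How-many-factors queries}\label{Sec:count}

This section is devoted to the following result.

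\begin{theorem}\label{T_count}
Any word of length $n$ over $k$ letters can be reconstructed with at most $\frac{k+1}{2}n+k$ $\#$-factor queries, even if $n$ is not known in advance.
\end{theorem}

To avoid treating the ends of $w$ separately, we take a new letter $\$$ and regard $w\$$ as a circular word.
For a word $u$ over $\A\cup\{\$\}$, let $N(u)$ be the number of positions of this circular word at which $u$ starts.
Then
\[
N(u)=\sum_aN(au)=\sum_bN(ub),
\]
where $a$ and $b$ range over $\A\cup\{\$\}$.
If $u$ is nonempty and does not contain $\$$, then $N(u)$ is the answer to the query $u$.
If $u$ contains $\$$, then $u$ cannot be queried, but $N(u)\le1$.

Suppose that $N(u)>0$.
The \emph{table} of $u$ has a row for each $a$ with $N(au)>0$ and a column for each $b$ with $N(ub)>0$.
Its entries are the numbers $N(aub)$, so its row sums are the $N(au)$ and its column sums are the $N(ub)$.
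Let $c(u)$ be its number of columns and $e(u)$ its number of positive entries.

The positive entries of all the tables will be paid for by the growth of the number of factors.
The zero entries will be paid for by the decrease of
\[
\Psi(u)=\sum_{\{b,b'\}}\min\bigl(N(ub),N(ub')\bigr),
\]
where the sum is over the unordered pairs of distinct letters of $\A\cup\{\$\}$.

\begin{lemma}\label{L_table}
If the row sums and column sums of the table of $u$ are known, then all its entries can be determined with at most
\[
e(u)-c(u)+\Psi(u)-\sum_a\Psi(au)
\]
$\#$-factor queries.
\end{lemma}

\begin{proof}
If $u$ contains $\$$, the table has a single entry, equal to $1$, and the stated bound is $0$.
Assume that $u$ does not contain $\$$.
Order the columns by nonincreasing sums, and write $b\prec b'$ for this order.
If there is a column $\$$, its sum is $1$ and we place it last.

We fill the columns in this order.
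A row is \emph{active} at column $b$ if it has a positive entry in column $b$ or in a later column.
When we reach column $b$ we know which rows are active: they are those whose entries found so far add up to less than the row sum.
Inactive rows have a zero in column $b$.
At least one row is active, since the column sum is positive.

We set aside one active row, choosing the row $\$$ if it is active.
We query $aub$ for every other active row $a$, and we obtain the remaining entry from the column sum.
For the last column we ask nothing, since its entries follow from the row sums.
In particular, no query contains $\$$.

Let $z$ be the number of zero entries that are followed by a positive entry somewhere later in the same row.
There are $e(u)+z$ pairs $(a,b)$ such that row $a$ is active at column $b$.
We save at least one query in every column, so we ask at most $e(u)+z-c(u)$ queries.

It remains to bound $z$.
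If $b\prec b'$, then $\min(N(ub),N(ub'))=N(ub')=\sum_aN(aub')$.
Therefore
\[
\Psi(u)-\sum_a\Psi(au)=\sum_a\sum_{b\prec b'}\bigl(N(aub')-N(aub)\bigr)^+ .
\]
Each entry $(a,b)$ counted by $z$ contributes at least $1$ to the right-hand side.
Hence $z\le\Psi(u)-\sum_a\Psi(au)$.
\end{proof}

For example, suppose that the row sums are $2,2,1$, that the column sums are $3,1,1$, and that the unknown table is
\[
\begin{pmatrix}2&0&0\\1&0&1\\0&1&0\end{pmatrix}.
\]
Two queries give the first column.
The first row is then inactive, so one query gives the second column, and the third is free.
Here $e(u)-c(u)=1$ and $\Psi$ decreases from $3$ to $1$, so the bound of Lemma~\ref{L_table} is attained.

\begin{proof}[Proof of Theorem~\ref{T_count}]
We first query the $k$ letters.
This gives $n$ and, as $N(\$)=1$, the values of $N$ on all words of length $1$.

Then, for $\ell=0,\ldots,n-1$, we apply Lemma~\ref{L_table} to every word $u$ of length $\ell$ with $N(u)>0$.
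This round uses the values of $N$ on words of length $\ell+1$ and produces its values on words of length $\ell+2$.
At the end we know the factors of length $n+1$ of the circular word.
The one that ends with $\$$ is $w\$$.

Let $p_\ell$ be the number of words $u$ of length $\ell$ with $N(u)>0$, and let $\Psi_\ell$ be the sum of $\Psi(u)$ over these words.
Summing $e(u)$ over them gives $p_{\ell+2}$, and summing $c(u)$ gives $p_{\ell+1}$.
So round $\ell$ costs at most
\[
p_{\ell+2}-p_{\ell+1}+\Psi_\ell-\Psi_{\ell+1}
\]
queries.
These terms telescope, and the whole strategy costs at most $k+p_{n+1}-p_1+\Psi(\varepsilon)$ queries.

Let $k'$ be the number of distinct letters of $w$.
Then $p_1=k'+1$ and $p_{n+1}\le n+1$.
The pairs containing $\$$ contribute $k'$ to $\Psi(\varepsilon)$, so
\[
\Psi(\varepsilon)\le k'+\sum_{\{b,b'\}\subseteq\A}\frac{N(b)+N(b')}{2}=k'+\frac{k-1}{2}\,n\,.
\]
The total is at most $k+n+\frac{k-1}{2}n$, as claimed.
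\end{proof}

\section{A lower bound for both kinds of queries}\label{Sec:lower}

We now show that the constant $1/2$ in Theorem~\ref{T_count} cannot be improved.
In this section $k$ is fixed, $n$ is large, and the constants implied by $O(\cdot)$ may depend on $k$.

\begin{theorem}\label{T_lower}
Every deterministic strategy that reconstructs the words of known length $n$ over $k$ letters uses, on some word, at least
\[
\frac{k-1}{2}\,n-O\!\left(\frac{n}{\sqrt{\log n}}\right)
\]
$\#$-factor queries.
The same holds for $\exists$-factor queries.
\end{theorem}

The proof has three steps.
We build a family of words with the same short factors (Lemmas~\ref{L_graph} and~\ref{L_padding}).
An adversary ensures that each query excludes at most one slightly longer factor (Lemma~\ref{L_adversary}).
Finally we count the factors that must be excluded to leave a single word (Lemma~\ref{L_unique}).

Let $0$ be a letter of $\A$, and let $\ell$ be the least integer such that $k^\ell\ge n$.
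Thus $k^\ell<kn$.
We view a set $E\subseteq\A^\ell$ as a directed graph, in which each $e\in E$ is an edge from its prefix of length $\ell-1$ to its suffix of length $\ell-1$.
The vertices are the endpoints of the edges, and $d(v)$ is the out-degree of $v$.
Taking $E=\A^\ell$ would only treat special values of $n$, so we use the following subgraph.

\begin{lemma}\label{L_graph}
There is an Eulerian graph $E\subseteq\A^\ell$ containing the loop $0^\ell$, with $2\le\#E\le n-\ell+1$ and
\[
\sum_v\binom{d(v)}{2}\ge\frac{k-1}{2}\,n-O\!\left(\frac{n}{\sqrt\ell}\right).
\]
\end{lemma}

\begin{proof}
Group the words of length $\ell$ into classes under cyclic rotation, and list the classes by nonincreasing number of occurrences of $0$.
Let $E$ be the union of the longest initial part of this list that contains at most $n-\ell+1$ words.
Some class is omitted, since $k^\ell\ge n$.
Classes have at most $\ell$ elements, so $\#E>n-2\ell$.
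Let $z$ be the number of zeros in a word of the first omitted class.
Then $E$ contains every word with more than $z$ zeros, and no word with fewer than $z$ zeros.

Each class forms a closed walk, so every vertex has equal in-degree and out-degree.
A class of $E$ other than $\{0^\ell\}$ contains a word $va$ with $a$ a nonzero letter.
The word $v0$ has more zeros, belongs to $E$, and leaves the same vertex $v$.
By induction every class is connected to $0^\ell$.
Hence $E$ is Eulerian.

A vertex with more than $z$ zeros has out-degree $k$.
An edge of $E$ leaving any other vertex has $z$ or $z+1$ zeros.
By Stirling's formula, $\binom{\ell}{j}(k-1)^{\ell-j}=O(k^\ell/\sqrt\ell)$ uniformly in $j$, so there are $O(n/\sqrt\ell)$ such edges.
Thus at least $n/k-O(n/\sqrt\ell)$ vertices have out-degree $k$, and each of them contributes $\binom k2$ to the sum.
\end{proof}

Fix such a graph and let $m=\#E$.
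Let $X$ be the set of words spelled by the Eulerian circuits of $E$ that start with the loop $0^\ell$.
A word of $X$ has length $m+\ell-1$, begins with $0^\ell$ and ends with $0^{\ell-1}$.
Its factors of length $\ell$ are the elements of $E$, each occurring once.

\begin{lemma}\label{L_padding}
An unknown word of $X$ can be identified with at most $Q_\#(k,n)$ $\#$-factor queries.
\end{lemma}

\begin{proof}
Let $r=n-(m+\ell-1)\ge0$.
For $x\in X$, the word $w=0^rx$ has length $n$.
It suffices to answer each query $u$ on $w$ using at most one query on $x$.
Note that the initial run of zeros of $x$ has length exactly $\ell$, and that $0^\ell$ occurs nowhere else in $x$.

If $u=0^i$, the numbers of occurrences in $w$ and in $x$ differ by the known quantity $(\ell+r-i+1)^+-(\ell-i+1)^+$.
Otherwise write $u=0^iu'$, where $u'$ begins with a nonzero letter.
If $i\le\ell$, then $u$ has the same number of occurrences in $w$ and in $x$.
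If $\ell<i\le\ell+r$, then $u$ occurs in $w$ as many times as $0^\ell u'$ occurs in $x$.
If $i>\ell+r$, then $u$ does not occur in $w$.
\end{proof}

For $F\subseteq\A^{\ell+1}$, let $X_F$ be the set of words of $X$ that have no factor in $F$.

\begin{lemma}\label{L_adversary}
If a deterministic strategy identifies every word of $X$ with at most $q$ $\#$-factor queries, then there is a set $F\subseteq\A^{\ell+1}$ with $\#F\le q$ and $\#X_F=1$.
\end{lemma}

\begin{proof}
We answer the queries while maintaining a set $F$, initially empty, such that $X_F$ is nonempty and all its words agree with all our answers.
Let $u$ be the next query.

If $|u|\le\ell$, every occurrence of $u$ in a word of $X$ either begins a factor of length $\ell$ or lies in the final $0^{\ell-1}$.
So all words of $X$ give the same answer, and we return it.

If $|u|>\ell$ and some factor $f$ of $u$ of length $\ell+1$ is missing from some word of $X_F$, we add $f$ to $F$ and answer $0$.
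The set $X_F$ remains nonempty, and none of its words contains $u$.

In the remaining case, every $x\in X_F$ contains all the factors of length $\ell+1$ of $u$.
Two consecutive such factors overlap in a word of length $\ell$, which occurs only once in $x$.
They therefore occur at consecutive positions of $x$.
Hence $u$ occurs exactly once in $x$, and we answer $1$.

Each query adds at most one word to $F$, and the strategy cannot stop while $X_F$ has two elements.
\end{proof}

\begin{lemma}\label{L_unique}
If $\#X_F=1$, then
\[
\#F\ge\sum_v\binom{d(v)}{2}-k-\frac{4m}{\ell}-4k^{\ell/2}.
\]
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_m$ be the Eulerian circuit of the only word $x$ of $X_F$.
For $1\le i<m$, write $e_i=a_iv_i$ and $e_{i+1}=v_ib_i$, where $a_i$ and $b_i$ are letters.
A \emph{repetition} is a pair $(i,j)$ with $1\le i<j<m$ and $v_i=v_j$.
Every vertex $v$ appears $d(v)$ times among $v_1,\ldots,v_{m-1}$, except $0^{\ell-1}$, which appears once less.
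So there are at least $\sum_v\binom{d(v)}2-k$ repetitions.

The \emph{crossed words} of a repetition $(i,j)$ are $a_iv_ib_j$ and $a_jv_ib_i$.
Since the edges $e_1,\ldots,e_m$ are distinct, the prefix and suffix of length $\ell$ of a crossed word determine the repetition.
Call a repetition \emph{free} if neither of its crossed words is in $F$.
At most $\#F$ repetitions are not free.
It therefore suffices to show that at most $4m/\ell+4k^{\ell/2}$ are free.

Suppose that $(i,j)$ and $(i',j')$ are free and that $i<i'<j<j'$.
Then
\[
(e_1,\ldots,e_i),\ (e_{j+1},\ldots,e_{j'}),\ (e_{i'+1},\ldots,e_j),\ (e_{i+1},\ldots,e_{i'}),\ (e_{j'+1},\ldots,e_m)
\]
is another Eulerian circuit starting with $e_1$.
The factors of length $\ell+1$ of the word it spells are factors of $x$ or crossed words of these two repetitions.
This gives a second word of $X_F$, a contradiction.

Associate with each free repetition $(i,j)$ the interval $\{i+1,\ldots,j\}$, which indexes a closed walk.
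We have just shown that any two of these intervals are nested or disjoint, so they form a forest under inclusion.
The \emph{core} of an interval is what remains after its children are removed.
The cores are pairwise disjoint.
A nonempty core indexes a closed walk, since it is obtained by cutting closed walks out of a closed walk.

Let $\gamma$ be the number of nonempty cores.
Every leaf of the forest has a nonempty core, and every interval with an empty core has at least two children.
A forest has at least as many leaves as nodes with two or more children.
So there are at most $2\gamma$ free repetitions.

At most $2m/\ell$ cores have more than $\ell/2$ elements.
If a core has $s$ elements with $1\le s\le\ell/2$, then each of its edges is a word of period $s$.
There are at most $\sum_{1\le s\le\ell/2}k^s\le2k^{\ell/2}$ such words.
Hence $\gamma\le2m/\ell+2k^{\ell/2}$, which finishes the proof.
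\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_lower}]
By Lemmas~\ref{L_padding} and~\ref{L_adversary}, there is a set $F$ with $\#F\le Q_\#(k,n)$ and $\#X_F=1$.
We apply Lemmas~\ref{L_unique} and~\ref{L_graph}, and use $m\le n$, $k^{\ell/2}<\sqrt{kn}$ and $\ell\ge\log_kn$.
The last statement follows from $Q_\exists(k,n)\ge Q_\#(k,n)$.
\end{proof}

\section{Exists-factor queries}\label{Sec:exists}

The strategy of Section~\ref{Sec:count} uses the numbers of occurrences to recognize that a row is finished.
Existence queries do not give this information, but a constant fraction of the $(k-1)n$ queries can still be saved on large alphabets.

\begin{theorem}\label{T_exists}
Any word of length $n$ over $k$ letters can be reconstructed with at most
\[
\frac34\,kn+18\lceil\sqrt k\,\rceil\,n+8k
\]
$\exists$-factor queries, even if $n$ is not known in advance.
\end{theorem}

The second term has not been optimized, and this bound is smaller than $(k-1)n$ only for alphabets of several thousand letters or more.
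As in~\cite{SS,RR}, we extend a factor to the right as far as possible, and then to the left.
A factor $s$ of $w$ is \emph{right-extendable} if $sb$ is a factor of $w$ for some letter $b$.
Each of the two stages is handled by the next result.
From now on $h=\lceil\sqrt k\,\rceil$, so that $h\ge2$ and $k/h\le h$.

\begin{proposition}\label{P_extend}
Given a factor $s$ of $w$, possibly empty, we can find a word $y$ such that $sy$ is a factor of $w$ that is not right-extendable, with at most
\[
\frac k2\,|y|+\frac k8\,n+9hn+4k
\]
$\exists$-factor queries.
\end{proposition}

For words $x$ and $u$, let $L_x(u)$ be the set of letters $a$ such that $au$ is a factor of $x$.
Let $R_x(u)$ be the set of letters $b$ such that $ub$ is a factor of $x$.
We use the following standard fact, whose short proof is recalled in Appendix~\ref{App}.

\begin{lemma}\label{L_branching}
For every nonempty word $x$, both $\sum_u(\#R_x(u)-1)^+$ and $\sum_u(\#L_x(u)-1)^+$ are at most $|x|-1$.
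\end{lemma}

We build $y$ letter by letter, and we use the part already built to choose the order in which letters are tried.
This is in the spirit of prediction by partial matching~\cite{CW}.
Relative to the current value of $y$, a word $u$ is \emph{open} if $u=\varepsilon$ or $\#R_y(u)>h$.
A word $v$ is
\begin{itemize}
\item \emph{fresh} if $L_y(v)$ is empty,
\item \emph{rare} if $1\le\#L_y(v)\le h$,
\item \emph{frequent} if $\#L_y(v)>h$.
\end{itemize}
As $y$ grows, open words stay open, frequent words stay frequent, and no word becomes fresh again.
As soon as a word $u$ is open, we query $ub$ for all $k$ letters $b$.
So $R_w(u)$ is known for every open word $u$.

We find the first letter of $y$ by querying $sb$ for all letters $b$.
If all answers are negative, we return $y=\varepsilon$.
Each further letter is found by Algorithm~\ref{A_step}.
A nonempty $y$ is never open itself, so the letter $a$ in the algorithm exists.

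\begin{algorithm}[ht]
\caption{Returns a letter $b$ such that $syb$ is a factor of $w$, if there is one}\label{A_step}
\begin{algorithmic}
\State Let $u$ be the longest open suffix of $y$, and let $a$ be the letter before it in $y$
\For{$b\in R_y(au)$}
  \If{$syb$ is a factor of $w$} \Return $b$ \EndIf
\EndFor
\State Order the letters $b\in R_w(u)$: first $ub$ frequent, then $ub$ fresh, then $ub$ rare
\For{$b\in R_w(u)$ in this order}
  \If{$aub$ is a factor of $w$} \Comment{not asked again if asked before}
    \If{$syb$ is a factor of $w$} \Return $b$ \EndIf
  \EndIf
\EndFor
\State \Return ``$sy$ is not right-extendable''
\end{algorithmic}
\end{algorithm}

The algorithm is correct: if $syb$ is a factor of $w$, then so are $aub$ and $ub$.
We call an execution of the second loop a \emph{search} for $au$.
If it returns $b$, we say that it is \emph{successful} and that it \emph{ends on} $ub$.
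In that case $aub$ was not yet a factor of $y$, since otherwise the first loop would have returned a letter.
Thus a successful search adds a new letter $b$ to $R_y(au)$ and a new letter $a$ to $L_y(ub)$.

A \emph{miss} is a query $aub$ that is asked during a successful search, at a time when $ub$ is not frequent, and that receives a negative answer.
The misses form the main part of the cost.
The idea of the next lemma is that a search ending on a fresh word shortens the list of fresh words.
A search ending on a rare word can instead be charged to that word in the sum of Lemma~\ref{L_branching}.

\begin{lemma}\label{L_misses}
If $y$ denotes the word finally returned, the number of misses is at most $\frac k2|y|+\frac k8n+2hn$.
\end{lemma}

\begin{proof}
For the final word $y$, put $\lambda(v)=\#L_y(v)$.
Fix a word $u$ that is eventually open, and put $r=r(u)=\#R_w(u)\le k$.
In the following definitions, words are classified at the time of the search.
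Call a letter $a$ \emph{bad} if some search for $au$ ends on a rare word.
Call it \emph{good} if it is not bad and some search for $au$ ends on a fresh word.
If $a$ is neither good nor bad, all successful searches for $au$ end on frequent words, and they contain no miss.

Let $g$ and $\beta=\beta(u)$ be the numbers of good and bad letters.
All these letters belong to $L_y(u)$, so $g+\beta\le\lambda(u)$.
Since no query $aub$ is repeated, a bad letter accounts for at most $r$ misses.

For a good letter $a$, consider the first search for $au$ that ends on a fresh word.
Earlier searches for $au$ contain no miss, and later successful ones never reach the rare words.
So every miss $aub$ concerns a word $ub$ that was fresh at the start of this search.
Order the good letters by the times of these searches.
Each of these searches removes a word from the fresh ones.
Hence the $j$th good letter faces at most $r-j+1$ fresh words, one of which is not a miss.

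The number $M(u)$ of misses of the form $aub$ therefore satisfies
\[
M(u)\le\beta r+\sum_{j=1}^g(r-j)
\le\frac r2(g+\beta)+\frac r2\,\beta+\frac{g(r-g)}2
\le\frac r2\,\lambda(u)+\frac r2\,\beta+\frac{r^2}8\,.
\]
Using $\lambda(u)\le(\lambda(u)-h-1)^++h+1$ and $r\le k$, we get
\begin{equation}\label{eq_table}
M(u)\le\frac k2\Bigl((\lambda(u)-h-1)^++\beta(u)\Bigr)+\Bigl(\frac k8+\frac{h+1}2\Bigr)r(u)\,.
\end{equation}

We now sum over the open words $u$.
A search that ends on a rare word $v$ increases $\#L_y(v)$ from a value between $1$ and $h$.
So at most $\min\bigl(h,(\lambda(v)-1)^+\bigr)$ searches end on $v$ while it is rare.
By Lemma~\ref{L_branching},
\begin{align*}
\sum_{u\text{ open}}\Bigl((\lambda(u)-h-1)^++\beta(u)\Bigr)
&\le\sum_v\Bigl((\lambda(v)-h-1)^++\min\bigl(h,(\lambda(v)-1)^+\bigr)\Bigr)\\
&=\sum_v(\lambda(v)-1)^+\le|y|\,.
\end{align*}
The same lemma shows that there are at most $n/h$ nonempty open words.
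Applied to $w$, it then gives
\[
\sum_{u\text{ open}}r(u)\le(n-1)+1+\frac nh=\Bigl(1+\frac1h\Bigr)n\,.
\]
By~\eqref{eq_table}, the number of misses is at most
\[
\frac k2|y|+\frac k8n+\Bigl(\frac{k}{8h}+\frac{(h+1)^2}{2h}\Bigr)n\,.
\]
As $k\le h^2$ and $h\ge2$, the last parenthesis is at most $h/8+9h/8\le2h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_extend}]
We count the queries that are not misses.
Recall that $|y|\le n$.
\begin{enumerate}
\item The first letter of $y$ costs at most $k$ queries, and the open word $\varepsilon$ costs $k$.
There is at most one unsuccessful search, and it costs at most $2k$.
\item There are at most $n/h$ nonempty open words. They cost at most $kn/h\le hn$ queries.
\item Algorithm~\ref{A_step} is run $|y|$ times.
Since $au$ is not open, its first loop asks at most $h$ queries each time, and at most $hn$ in total.
\item A successful search for $au$ asks at most $\#R_w(au)$ queries $syb$, and at most $\#R_w(au)$ queries $aub$ with a positive answer.
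Each such search enlarges $R_y(au)$, which had at most $h$ elements.
So there are at most $h+1$ successful searches for a given word $au$, and there are at most $n$ altogether.
By Lemma~\ref{L_branching}, these queries number at most $2\bigl(n+(h+1)n\bigr)\le4hn$.
\item The remaining queries have the form $av$ with $v$ frequent, and none is repeated.
By Lemma~\ref{L_branching} at most $n/h$ words become frequent, so there are at most $kn/h\le hn$ such queries.
\end{enumerate}
This gives at most $7hn+4k$ queries, to which we add the bound of Lemma~\ref{L_misses}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_exists}]
Proposition~\ref{P_extend} with $s=\varepsilon$ gives a factor $y$ that is not right-extendable.
Thus $y$ occurs in $w$ only as a suffix.
The mirror image of the proposition, applied with $s=y$, gives a factor $y'y$ that cannot be extended to the left.
This factor is a prefix of $w$.
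It ends with an occurrence of $y$, so $y'y=w$.
Since $|y|+|y'|=n$, the two stages together cost at most $\frac k2n+2\left(\frac k8n+9hn+4k\right)$ queries.
\end{proof}

\section{Conclusion}

For $\#$-factor queries, the asymptotic cost of a letter lies between $(k-1)/2$ and $(k+1)/2$.
This settles the leading constant for large alphabets.
The exact cost for a given $k$ remains unknown.

For $\exists$-factor queries, the leading constant lies between $1/2$ and $3/4$, and we have not been able to determine it.
The loss comes from the term $r^2/8$ in the proof of Lemma~\ref{L_misses}, which is paid once in each direction.
If a factor that cannot be extended to the left is given in advance, one direction suffices and Proposition~\ref{P_extend} gives the constant $5/8$.
A strategy with constant $1/2$ would show that numbers of occurrences bring no asymptotic advantage over existence on large alphabets.
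Our bounds limit this advantage to a factor $3/2$.

Our methods give nothing new on two letters.
In particular, the question from~\cite{RR} of whether $Q_\exists(2,n)=n+O(1)$ is still open.

\appendix
\section{Proof of Lemma~\ref{L_branching}}\label{App}

\begin{proof}[Proof of Lemma~\ref{L_branching}]
The factors of $x$ form a tree with root $\varepsilon$, in which the children of $u$ are the words $ub$ with $b\in R_x(u)$.
In a finite rooted tree, the sum over the internal nodes of the number of children minus one equals the number of leaves minus one.
Here every leaf is a nonempty suffix of $x$, so there are at most $|x|$ leaves.
This gives the first bound.
The second follows by reversing $x$.
\end{proof}

\end{document}
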